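# The continuum function up to $\aleph_\omega$ from short extenders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitik obtained $2^\kappa=\kappa^{++}$ for a singular $\kappa$ from a sequence of short extenders below $\kappa$. We show that the same hypothesis yields every continuum function on $\aleph_0,\aleph_1,\dots,\aleph_\omega$ for which $\aleph_\omega$ is a strong limit and $2^{\aleph_\omega}<\aleph_{\omega_1}$. For infinite gaps the hypothesis is optimal.

## 1. Introduction

A cardinal $\tau$ is *$(\tau+m)$-strong* if it is the critical point of an elementary $j:V\to M$ with $V_{\tau+m}\subseteq M$. We use the following hypothesis.

**(H)** GCH holds, $\operatorname{cf}\kappa=\omega$, and for every $m<\omega$ the $(\tau+m)$-strong cardinals $\tau<\kappa$ are unbounded in $\kappa$.

This is the embedding form of the hypothesis of [G96], that $\{\tau<\kappa:o(\tau)\ge\tau^{+m}\}$ is unbounded for every $m$. From it Gitik forced $2^\kappa=\kappa^{++}$ with GCH below $\kappa$, and he sketched how to make $\kappa=\aleph_\omega$.

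### Previous results

* **From (H), at a large $\kappa$.** Gitik [G02a] obtained $2^\kappa=\kappa^{+\delta+1}$ for every countable $\delta$, without adding bounded subsets of $\kappa$. The survey [G02b] reports arbitrary gaps in cardinal-preserving extensions if GCH below $\kappa$ is given up. From a stronger hypothesis, [G05] gives arbitrary gaps at the first fixed point of the $\aleph$-function.
* **Infinite gaps at $\aleph_\omega$.** Shelah [Sh83] obtained $2^{\aleph_\omega}=\aleph_{\omega+\delta+1}$ for every countable $\delta$ from a supercompact cardinal. Gitik and Magidor [GMa92] obtained it with GCH below $\aleph_\omega$, from an extender on $\kappa$ of length $\kappa^{+\delta+1}$.
* **Prescribed powers below $\aleph_\omega$.** Gitik and Merimovich [GMe97] realized an arbitrary continuum function below $\aleph_\omega$ together with any *finite* gap at $\aleph_\omega$.

### New results

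**Theorem.** Assume (H). Let $1\le\delta<\omega_1$, and let $\varphi:\omega\to\omega$ be nondecreasing with $\varphi(i)>i$ for all $i$. There is a set-generic extension, preserving $\omega_1$ and all cardinals $\ge\kappa$, in which $\kappa=\aleph_\omega$ and
$$2^{\aleph_i}=\aleph_{\varphi(i)}\quad(i<\omega),\qquad 2^{\aleph_\omega}=\aleph_{\omega+\delta+1}.\tag{1}$$

As far as I know, this is new in two respects. First, it extends the Gitik–Merimovich theorem to all countable gaps. For infinite $\delta$ and general $\varphi$, I know of no earlier consistency proof of (1) from any hypothesis. Second, even for $\varphi(i)=i+1$, it lowers the hypothesis for all infinite countable gaps at $\aleph_\omega$ to (H), which does not depend on $\delta$. This determines their exact consistency strength.

**Corollary.** The following are equiconsistent over ZFC.

1. Some $\kappa$ satisfies (H).
2. $\aleph_\omega$ is a strong limit and $2^{\aleph_\omega}>\aleph_{\omega+\omega}$.
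3. For all $\delta,\varphi$ as above, some $\omega_1$-preserving set forcing forces (1).

The range of values is also best possible. By [GMi96], if $\aleph_\omega$ is a strong limit and $2^{\aleph_\omega}>\aleph_{\omega_1}$, then there is a sharp for a model with a strong cardinal. König's theorem excludes $2^{\aleph_\omega}=\aleph_\alpha$ for limit $\alpha\le\omega_1$. The remaining case $\delta=0$ is Easton's theorem.

### Method and credits

Let $\lambda=\kappa^{+\delta+1}$. We first build a large extension that has the desired structure up to $\kappa^+$, but need not preserve the cardinals in $(\kappa^+,\lambda]$. The final model is a submodel of it. We preserve each successor cardinal by a separate argument, placing the final model inside an extension adapted to that cardinal.

The main new device is a forcing whose conditions are sequences of formal terms (Section 3). It steps up by one cardinal, and its generic objects can be composed. Limit ordinals are handled by a countable family of finite paths and one Mathias real.

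Graded types, good sets and amalgamation by reflection are adapted from [G96]. A different preparation above $\kappa$ appears in [G02a]. The Cohen parts of the Prikry forcing come from [GMa94, G96], and the use of measures on sets of functions follows [Me03]. Guiding generics go back to Woodin and are also used in [GMe97].

### Conventions

$q\le p$ means that $q$ is stronger. "$\mu$-closed" refers to sequences of length $<\mu$. We use Easton's lemma: if $P$ is $\mu$-c.c. and $Q$ is $\mu$-closed, then $P$ remains $\mu$-c.c. after forcing with $Q$, and $Q$ adds no ${<}\mu$-sequences after forcing with $P$. We also use that a projection maps a generic filter onto a generating set for a generic filter.

## 2. Frames

A *frame of depth $d\ge1$* consists of:

* a set $H=H(\theta)$ with $\theta$ regular, and an infinite cardinal $\sigma<\theta$;
* subsets $\Psi_0\supseteq\dots\supseteq\Psi_d$ and $\mathcal G_0\supseteq\dots\supseteq\mathcal G_d$ of $H$;
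* functions $\mathrm{hull}:H\to H$ and $\mathrm{ext},\mathrm{ref}:H^2\to H$.

Call $s\in H$ *small* if $|s|\le\sigma$. We require the following.

**(F1)** Each $\psi\in\Psi_k$ is a small injective function that preserves, in both directions, the relations $x\in y$, $x=\emptyset$ and $x\in\mathcal G_k$. The set $\Psi_k$ contains the identity map of every small set, and is closed under inverses and composition of partial maps.

**(F2)** If $T\in\mathcal G_0$, then $\emptyset\in T$. If also $T'\in T\cap\mathcal G_0$, then $T'\subseteq T$.

**(F3)** If $s$ is small, then $s\subseteq\mathrm{hull}(s)\in\mathcal G_d$.

**(F4)** If $s$ is small and $\psi\in\Psi_{k+1}$, then $\mathrm{ext}(\psi,s)\in\Psi_k$ extends $\psi$ and is defined on $s$.

**(F5)** If $s$ is small and $T\in\mathcal G_{k+1}$, then $\mathrm{ref}(T,s)\in\Psi_k$ maps $s$ into $T$ and fixes $s\cap T$ pointwise.

Write $x\lhd T$ if $x=\emptyset$ or $x\in T\in\mathcal G_0$. This relation is transitive by (F2), and members of $\Psi_0$ preserve it. Let $\mathrm{cut}(x,T)$ be $x$ if $x\lhd T$, and $\emptyset$ otherwise. Thus $\mathrm{cut}(x,T)\lhd T$ always.

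The *operations* of the frame are
$$\emptyset,\quad \mathrm{hull},\quad \mathrm{ext},\quad \mathrm{ref},\quad \mathrm{cut},\quad \mathrm{id}_s,\quad \psi^{-1},\quad \psi'\circ\psi,\quad \psi(x),$$
with value $\emptyset$ where they are meaningless. A *cover* is a small set closed under the operations. In particular, a cover contains $\emptyset$.

**Lemma 2.1.** Let $\sigma$ be infinite, $d\ge1$, and $\sigma'=\beth_{d+2}(\sigma)<\theta$ with $\theta$ regular. Let $\mathcal O$ be a countable set of finitary functions on $H=H(\theta)$. Let $\chi$ be a function on $H^{\le\sigma}$ with at most $2^\sigma$ values. Then there is a frame of depth $d$ on $H$, with parameter $\sigma$, such that:

(a) each $T\in\mathcal G_0$ has size at most $\sigma'$ and is closed under $\mathcal O$;

(b) if $\psi\in\Psi_0$ and $\vec t$ is a sequence of length at most $\sigma$ of $\mathcal O$-terms with parameters in $\operatorname{dom}\psi$, then applying $\psi$ to the parameters does not change $\chi(\vec t\,)$.

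*Proof.* Let $\mathcal G_0$ consist of the $T\subseteq H$ of size at most $\sigma'$ that contain $\emptyset$, are closed under $\mathcal O$, and satisfy $x\subseteq T$ whenever $x\in T$ and $|x|\le\sigma'$. This gives (F2) and (a).

Using a fixed bijection $\sigma\sqcup\sigma\to\sigma$, join $x,y\in H^\sigma$ into $x\oplus y\in H^\sigma$. For $x\in H^\sigma$, let $\mathrm{tp}_0(x)$ record:

* which of $x_i=x_j$, $x_i\in x_j$, $x_i=\emptyset$, $x_i\in\mathcal G_0$ hold;
* the value $\chi(\vec t(x))$, for every sequence $\vec t$ of length at most $\sigma$ of $\mathcal O$-terms in variables indexed by $\sigma$.

Recursively, put
$$\mathcal G_{k+1}=\{T\in\mathcal G_k:\forall x\in T^\sigma\ \forall y\in H^\sigma\ \exists y'\in T^\sigma\ \ \mathrm{tp}_k(x\oplus y')=\mathrm{tp}_k(x\oplus y)\},$$
$$\mathrm{tp}_{k+1}(x)=\big(\mathrm{tp}_k(x),\ \{i:x_i\in\mathcal G_{k+1}\},\ \{\mathrm{tp}_k(x\oplus y):y\in H^\sigma\}\big).$$

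By induction, $\mathrm{tp}_k$ has at most $\beth_{k+2}(\sigma)$ values. Also by induction, $\mathrm{tp}_k(x)=\mathrm{tp}_k(x')$ implies $\mathrm{tp}_k(x\circ h)=\mathrm{tp}_k(x'\circ h)$ for every $h:\sigma\to\sigma$. For the inductive step, note that $(x\circ h)\oplus y$ is a fixed reindexing of $x\oplus y$.

Let $\Psi_k$ consist of the empty map and all maps $x_i\mapsto x'_i$ with $\mathrm{tp}_k(x)=\mathrm{tp}_k(x')$. Then (F1) and (b) follow from the definitions and reindexing.

The third component of $\mathrm{tp}_{k+1}$ provides the extension required in (F4). If $\psi$ is empty, use $\mathrm{id}_s$. For (F5), apply the definition of $\mathcal G_{k+1}$ to enumerations $x$ of $(s\cap T)\cup\{\emptyset\}$ and $y$ of $s\cup\{\emptyset\}$. Define $\mathrm{ext}$ and $\mathrm{ref}$ by choosing a witness for the largest applicable $k<d$.

For (F3), start from $s$ and build an increasing chain of length $\sigma^+$ of sets of size at most $\sigma'$. At each step, close under the requirements for $\mathcal G_0$. Also, for each $\sigma$-sequence $x$ from the current set, each $k<d$, and each possible value of $\mathrm{tp}_k(x\oplus y)$, add the entries of one such $y$. This is possible because $(\sigma')^\sigma=\sigma'$. The union belongs to $\mathcal G_d$. ∎

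## 3. Stepping up one cardinal

Fix an uncountable regular $\mu=\mu^{<\mu}$. Let $\mathrm{Tm}(\mu)$ be the set of formal terms built from the operation symbols and variables $\mathsf u_\gamma$, $\gamma<\mu$.

A *point* is a frame together with an assignment $w:\mu\to H$. At a point, we use a term to denote its value. The assignment is *correct at $\gamma$* if $w(\gamma)$ is a cover and $w(\beta)\in w(\gamma)$ for all $\beta<\gamma$.

A statement holds *almost everywhere* (a.e.) if there are a finite $F\subseteq\mu$ and $d<\omega$ such that it holds at every point of depth at least $d$ that is correct on $F$. A finite conjunction of a.e. statements holds a.e.

Suppose that $E$ is a set of fewer than $\mu$ terms and $\gamma$ exceeds the indices of all their variables. Then a.e. $\mathsf u_\gamma$ is small and contains the values of all terms in $E$. We say that $\mathsf u_\gamma$ *covers* $E$.

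**Remark.** Every statement to which we apply "a.e." is a conjunction of statements involving finitely many terms each. It therefore remains true, with the same $F$ and $d$, for assignments in a generic extension that take values in a ground-model frame. To check one conjunct, keep the assignment on $F$ and on the variables involved, and change all its other values to $\emptyset$. The result lies in the ground model and is correct on $F$.

### The forcing $\mathbb Q(\mu)$

A condition is a partial function $a:\mu^+\to\mathrm{Tm}(\mu)$ of size $<\mu$ that satisfies the following for each $\alpha\in\operatorname{dom}a$.

**(Q$_\alpha$)** For every $k<\omega$, a.e.: $\ a(\alpha)\in\mathcal G_k$, and $a(\beta)\lhd a(\alpha)$ for all $\beta\in\alpha\cap\operatorname{dom}a$.

For $\beta\notin\operatorname{dom}a$, let $\beta^a$ be the least element of $\operatorname{dom}a$ above $\beta$, if there is one. A partial function $b\supseteq a$ into $\mathrm{Tm}(\mu)$ *respects* $a$ if
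$$b(\beta)\lhd a(\beta^a)\ \text{ at every point,}$$
for all $\beta\in\operatorname{dom}b\setminus\operatorname{dom}a$ such that $\beta^a$ exists. For conditions, put $b\le a$ if $b$ respects $a$.

Transitivity of $\lhd$ shows that $\le$ is transitive. It also gives:

$(\dagger)$ If $b$ respects a condition $a$, then $b$ satisfies (Q$_\alpha$) for every $\alpha\in\operatorname{dom}a$.

So the union of a decreasing sequence of length $<\mu$ is a lower bound. Thus $\mathbb Q(\mu)$ is $\mu$-closed. It has size at most $\mu^+$.

For partial functions $a,b$ with the same domain of size $<\mu$, write $a\equiv b$ if there is a term $\psi$ such that, for every $k$,
$$\text{a.e.:}\qquad\psi\in\Psi_k,\ \text{ and }\psi\text{ maps }a(\beta)\text{ to }b(\beta)\text{ for all }\beta\in\operatorname{dom}a.$$
This is an equivalence relation by (F1). For reflexivity, use $\mathrm{id}_{\mathsf u_\gamma}$, where $\mathsf u_\gamma$ covers $\operatorname{ran}a$. Also by (F1), anything equivalent to a condition is a condition.

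Put $b\preceq a$ if $b\equiv b'\le a$ for some $b'$.

**Lemma 3.1.** If $c\le b\equiv b'$, then there is $c'\le b'$ with $c'\equiv c$.

*Proof.* Let $\psi$ witness $b\equiv b'$, let $\mathsf u_\gamma$ cover $\operatorname{ran}c$, and let $\psi'=\mathrm{ext}(\psi,\mathsf u_\gamma)$. Extend $b'$ to $\operatorname{dom}c$ by
$$c'(\beta)=\begin{cases}\mathrm{cut}\big(\psi'(c(\beta)),\,b'(\beta^b)\big)&\text{if }\beta^b\text{ exists},\\ \psi'(c(\beta))&\text{otherwise.}\end{cases}$$
Then $c'$ respects $b'$.

For each $k$, a.e. $\psi'$ belongs to $\Psi_k$, extends $\psi$, and is defined on all the $c(\beta)$. Consider such a point. There $c(\beta)\lhd b(\beta^b)$ for all relevant $\beta$, because $c\le b$. Hence $\psi'(c(\beta))\lhd b'(\beta^b)$, so no cut changes a value. Thus $\psi'$ witnesses $c\equiv c'$. ∎

**Lemma 3.2.** Let $a,b$ be conditions and $\alpha\in\operatorname{dom}b$. Suppose that $\operatorname{dom}a\subseteq\alpha$ and that $b{\restriction}\alpha$ is an initial segment of $a$. Then some $c\le b$ satisfies $c\preceq a$.

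*Proof.* Let $\mathsf u_\gamma$ cover $\operatorname{ran}a$, and let $\psi=\mathrm{ref}(b(\alpha),\mathsf u_\gamma)$. Let $a'$ agree with $a$ on $\alpha\cap\operatorname{dom}b$. On the rest of $\operatorname{dom}a$, put $a'(\beta)=\mathrm{cut}(\psi(a(\beta)),b(\alpha))$.

By (Q$_\alpha$) for $b$ and by (F5), for each $k$ the following hold a.e.: $\psi\in\Psi_k$; $\psi$ fixes all values of $b{\restriction}\alpha$; and $\psi$ maps all values of $a$ into $b(\alpha)\in\mathcal G_0$. Hence $a\equiv a'$.

The function $c=a'\cup b$ respects $a'$ trivially. It respects $b$, since $\beta^b=\alpha$ for each new $\beta$. By $(\dagger)$, it is a condition. Finally, by Lemma 3.1, $c\le a'\equiv a$ gives $c\preceq a$. ∎

**Proposition 3.3.** The relation $\preceq$ is a $\mu^+$-c.c. preorder, and the identity is a projection from $(\mathbb Q(\mu),\le)$ to $(\mathbb Q(\mu),\preceq)$. Let $\Gamma$ be $\le$-generic, let $\bar\Gamma$ be the induced $\preceq$-generic filter, and put $e=\bigcup\Gamma$. Then:

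(a) $\operatorname{dom}e=(\mu^+)^V$;

(b) for each $\alpha$, a.e.: $e(\alpha)\in\mathcal G_0$ and $e(\beta)\in e(\alpha)$ for all $\beta<\alpha$;

(c) $a\equiv e{\restriction}\operatorname{dom}a$ for each $a\in\bar\Gamma$.

*Proof.* Transitivity follows from Lemma 3.1. The projection property and (c) follow from the definition of $\preceq$.

Given $\mu^+$ conditions, use $\mu^{<\mu}=\mu$ to find two whose domains are $R\cup R_0$ and $R\cup R_1$, with $R<R_0<R_1$, and which agree on $R$. They are $\preceq$-compatible by Lemma 3.2.

For (a), let $\beta\notin\operatorname{dom}b$, and let $\mathsf u_\gamma$ cover $\operatorname{ran}b$. Then $a=(b{\restriction}\beta)\cup\{(\beta,\mathrm{hull}(\mathsf u_\gamma))\}$ is a condition. If $\beta^b$ does not exist, then $a\le b$. Otherwise Lemma 3.2, with $\alpha=\beta^b$, gives an extension of $b$ defined at $\beta$.

Since $e$ respects each member of $\Gamma$, part (b) follows from $(\dagger)$. ∎

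## 4. The levels

From now on, $\bar V$ is the ground model satisfying (H), and $\delta,\varphi$ are fixed. Put $\mu_\xi=\kappa^{+\xi+1}$ for $\xi\le\delta$, and $\lambda=\mu_\delta$.

### 4.1. Paths

For each limit $\xi\le\delta$, fix a strictly increasing cofinal sequence $\langle\xi[m]:m<\omega\rangle$. A *path to $\xi$* is a finite set $\{0=\xi_0<\dots<\xi_q=\xi\}$ such that, for each $i<q$, either $\xi_{i+1}=\xi_i+1$, or $\xi_{i+1}$ is a limit and $\xi_i=\xi_{i+1}[m]$ for some $m$.

Define proper filters $\mathcal E_\xi$ on the paths to $\xi$ by recursion.

* $\mathcal E_0$ is the trivial filter on the single path $\{0\}$.
* $\Pi\in\mathcal E_{\xi+1}$ iff $\{\pi:\pi\cup\{\xi+1\}\in\Pi\}\in\mathcal E_\xi$.
* For limit $\xi$, $\Pi\in\mathcal E_\xi$ iff, for all but finitely many $m$, the set of paths $\pi$ to $\xi[m]$ with $\pi\cup\{\xi\}\in\Pi$ belongs to $\mathcal E_{\xi[m]}$.

Induction on $\eta\ge\xi$ gives:

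$(\ddagger)$ If $\Pi\in\mathcal E_\xi$, then $\mathcal E_\eta$-almost every path to $\eta$ has an initial segment in $\Pi$.

Since $\delta$ is countable, we can list all pairs consisting of a path to $\delta$ and a positive integer, without repetition, as $\langle(\pi_n,d_n):n<\omega\rangle$. For $B\subseteq\omega$, put $B\in\mathcal D$ if, for $\mathcal E_\delta$-almost every $\pi$, the set $B$ contains all but finitely many $n$ with $\pi_n=\pi$. Then $\mathcal D$ is a proper filter. It contains the cofinite sets and each set $\{n:d_n\ge d\}$.

### 4.2. The interleaved posets

Put $i_{-1}=0$, $N_{-1}=-1$ and $i_0=2$. Given $i_n$, define
$$\varphi_n(k)=\varphi(i_n+k)-i_n,\qquad N_n=\varphi_n^{\,(d_n+2)|\pi_n|+2}(0),\qquad i_{n+1}=\varphi(i_n+N_n)+1,$$
where the exponent denotes iteration. Note that $\varphi_n(k)>k$.

Choose an increasing sequence $\langle\kappa_n\rangle$ cofinal in $\kappa$ such that $\kappa_n$ is $(\kappa_n+i_{n+1})$-strong. Put $\kappa_{-1}=\omega$. Let $I_n$ be the set of inaccessibles in $(\kappa_{n-1},\kappa_n)$, and let $I_{-1}=\{\omega\}$.

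Given $\rho_n\in I_n$ for $n\ge-1$, put
$$\tau_i=\rho_n^{+(i-i_n)}\qquad(i_n\le i<i_{n+1}).$$
The cardinal $\tau_i$ will become $\aleph_i$. Let
$$Q_i=\begin{cases}\mathrm{Add}(\tau_i,\tau_{\varphi(i)})\times\mathrm{Col}(\tau_i,{<}\tau_{i+1})&\text{if }i+1=i_n\text{ for some }n\ge0,\\ \mathrm{Add}(\tau_i,\tau_{\varphi(i)})&\text{otherwise.}\end{cases}$$
Group these posets into
$$L_n=\prod_{i_{n-1}+N_{n-1}<i\le i_n}Q_i,\qquad C_n=\prod_{i_n<i\le i_n+N_n}Q_i,\qquad R_n=L_n\times C_n.$$
By the choice of $i_{n+1}$, these depend only on $\rho'=\rho_{n-1}$ and $\rho=\rho_n$. We write $L_n(\rho',\rho)$, $R_n(\rho',\rho)$ and
$$C_n(\rho)=\prod_{1\le k\le N_n}\mathrm{Add}(\rho^{+k},\rho^{+\varphi_n(k)}).$$
We also use these formulas with $\rho=\kappa_n$.

### 4.3. Guiding generics

Force over $\bar V$ with the full-support iteration of $C_n(\kappa_n)$, $n<\omega$. Call the generics $K_n$ and the extension $V$. Put $\bar V_n=\bar V[K_0,\dots,K_{n-1}]$.

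The model $\bar V_n$ is an extension by a forcing of size $<\kappa_n$, and the rest of the iteration is $\kappa_n^+$-closed. So cardinals up to $\kappa$ are preserved. In $V$, GCH holds below $\kappa$ outside the intervals $[\kappa_n^+,\kappa_n^{+\omega})$, and
$$2^{\kappa_n^{+k}}\le\kappa_n^{+\varphi_n(k)}\qquad(k<\omega).\tag{2}$$
Since $\kappa$ remains a strong limit and no $\omega$-sequences are added, $2^\kappa=\kappa^\omega\le|(\kappa^+)^{\bar V}|$. Hence $\kappa^+$ is preserved. The iteration has a dense subset of size $\kappa^+$. So it preserves all cardinals, and GCH holds in $V$ from $\kappa$ on.

For $\rho'\in I_{n-1}$, the following hold in $V$.

* If $\rho\in I_n\cup\{\kappa_n\}$, then $|L_n(\rho',\rho)|\le\rho^{+\varphi_n(0)}$. For $n\ge1$ this poset is $(\rho')^{+N_{n-1}+1}$-closed, with coordinatewise unions as lower bounds.
* If $\rho\in I_n$, then $R_n(\rho',\rho)$ is $\rho^{+N_n+1}$-c.c.

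By Lévy–Solovay, there is $j_n:\bar V_n\to M_n$ with critical point $\kappa_n$ and $H(\kappa_n^{+i_{n+1}})^{\bar V_n}\subseteq M_n$. Thus $M_n$ computes $L_n(\rho',\kappa_n)$ correctly, and its version of $C_n(\kappa_n)$ is the poset for which $K_n$ is $\bar V_n$-generic. The filter $K_n$ is $\kappa_n^+$-directed in $V$.

### 4.4. Large sets

Work in $V$. Let $\rho'\in I_{n-1}$, and let $r$ be a set of ordinals with $|r|<\kappa_n$. A *step* is a triple $(\rho,\nu,c)$ with
$$\rho\in I_n,\qquad |r|<\rho,\qquad \nu:r\to\rho^{+N_n},\qquad c\in R_n(\rho',\rho).$$
Let $S_n(\rho',r)$ be the set of steps, ordered by strengthening $c$. It has size $\kappa_n$, and all its subsets lie in $\bar V_n$. "Open" means downward closed.

For $r'\subseteq r$, restricting $\nu$ defines a map $S_n(\rho',r)\to S_n(\rho',r')$. The image of $Y$ is its *restriction* $Y{\restriction}r'$. Preimages are called *pullbacks*. Both operations preserve openness.

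Let $z:r\to\kappa_n^{+N_n}$ and $x\in L_n(\rho',\kappa_n)$. Put $\hat z=z\circ(j_n{\restriction}r)^{-1}$. This function lies in $M_n$, because $j_n(r)=j_n[r]$ and $M_n$ contains the sequence of values of $z$. Call an open $Y\subseteq S_n(\rho',r)$ *$(z,x)$-large* if
$$(\kappa_n,\hat z,(x,c))\in j_n(Y)\quad\text{for some }c\in K_n.$$

**Lemma 4.1.**

(a) $S_n(\rho',r)$ is large, large sets are nonempty, and an intersection of fewer than $\kappa_n$ large sets is large.

(b) Largeness is preserved by strengthening $x$. For $r'\subseteq r$, restrictions of $(z,x)$-large sets are $(z{\restriction}r',x)$-large, and pullbacks of $(z{\restriction}r',x)$-large sets are $(z,x)$-large.

(c) Let $Z$ be open, and let $Z^\perp$ be the set of steps with no extension in $Z$. Either $Z$ is $(z,x')$-large for some $x'\le x$, or $Z^\perp$ is $(z,x)$-large.

(d) If $z(\alpha)\ne z(\beta)$, the steps with $\nu(\alpha)\ne\nu(\beta)$ form a large set. If $\zeta<\kappa_n\le z(\alpha)$, so do the steps with $\nu(\alpha)\ne\zeta$.

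*Proof.* Parts (a), (b) and (d) follow from elementarity, openness and the directedness of $K_n$.

For (c), let $O$ be the set of $c$ such that $(\kappa_n,\hat z,(x',c))\in j_n(Z)$ for some $x'\le x$. If $K_n$ meets $O$, the first alternative holds. Otherwise, since $O\in\bar V_n$, some $c\in K_n$ has no extension in $O$. This $c$ witnesses the second alternative. ∎

### 4.5. The frames at level $n$

In $V$, put
$$\sigma_{n,0}=\kappa_n^{+\varphi_n(0)},\qquad\sigma_{n,k+1}=\beth_{d_n+2}(\sigma_{n,k}),\qquad H_n=H(\sigma_{n,|\pi_n|}^+).$$
By (2) and the definition of $N_n$, there is an injection $\iota_n:H_n\to[\kappa_n,\kappa_n^{+N_n})$.

For $\zeta<\kappa_n$ and $b\in H_n^\zeta$, let $\chi_n(b)$ be the set of all $(\rho',x,Y)$ such that $Y\subseteq S_n(\rho',\zeta)$ is $(\iota_n\circ b,x)$-large. On longer sequences let $\chi_n$ be $\emptyset$. There are at most $\sigma_{n,0}$ possible triples, so $\chi_n$ has at most $2^{\sigma_{n,0}}$ values.

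By downward recursion on $k<|\pi_n|$, choose a frame $\mathcal M_{n,k}$ on $H_n$ using Lemma 2.1. Use the parameter $\sigma_{n,k}$, the depth $d_n$ and the function $\chi_n$. Let $\mathcal O$ consist of the operations of all $\mathcal M_{n,k'}$ with $k'>k$.

For $\xi\in\pi_n$, *the frame at $\xi$* is $\mathcal M_{n,k}$, where $k$ is the number of successor ordinals in $\pi_n\cap(\xi+1)$. We will use two consequences.

* If $\xi,\xi+1\in\pi_n$, each $\mathcal G_0$-set of the frame at $\xi$ is a cover of the frame at $\xi+1$.
* If $\eta[m]$ and $\eta$ are consecutive in $\pi_n$, they have the same frame.

## 5. The preparation above $\kappa$

For a limit $\eta\le\delta$, let $\mathbb L_\eta$ consist of the sequences $\langle h_m:m<\omega\rangle$ such that, for some $\gamma<\mu_\eta$:

* each $h_m:\gamma\to\mu_{\eta[m]}$ has bounded range;
* for each $\alpha<\gamma$, for all but finitely many $m$, we have $h_m(\beta)<h_m(\alpha)$ for all $\beta<\alpha$.

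The order is coordinatewise end-extension.

A condition can be extended to any length $\gamma'<\mu_\eta$. To do so, write $[\gamma,\gamma')$ as an increasing union of sets $E_m$ with $|E_m|<\mu_{\eta[m]}$. Let $h_m$ map $E_m$ increasingly to nonzero ordinals above its old range, and let it map the other new ordinals to $0$.

By GCH, $|\mathbb L_\eta|=\mu_\eta$. Discarding the coordinates $m<m_0$ is a projection onto a $\mu_{\eta[m_0]}$-closed forcing, which we call a *tail* of $\mathbb L_\eta$.

Let $V^*$ be an extension of $V$ by the full-support product
$$\prod_{\xi<\delta}\mathbb Q(\mu_\xi)\times\prod_{\eta\le\delta\text{ limit}}\mathbb L_\eta .$$
This forcing is $\kappa^+$-closed and has size $\lambda$. It adds maps $e_\xi:\mu_{\xi+1}\to\mathrm{Tm}(\mu_\xi)$ and $h^\eta_m:\mu_\eta\to\mu_{\eta[m]}$. The symbols $\mu_\xi$ and $\lambda$ continue to denote the cardinals of $V$.

For $\xi<\delta$, let $V^\xi\subseteq V^*$ be generated over $V$ by three pieces:

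1. the generics for $\mathbb Q(\mu_\eta)$ with $\eta<\xi$, and for $\mathbb L_\eta$ with $\eta\le\xi$;
2. the projected generic $\bar\Gamma_\xi$ for $(\mathbb Q(\mu_\xi),\preceq)$;
3. the generics for $\mathbb Q(\mu_\eta)$ with $\eta>\xi$, and, for limit $\eta>\xi$, for the tail of $\mathbb L_\eta$ on $\{m:\eta[m]>\xi\}$.

The first forcing has size at most $\mu_\xi$, the second is $\mu_{\xi+1}$-c.c., and the third is $\mu_{\xi+1}$-closed. Easton's lemma gives the following.

**Lemma 5.1.** $V^\xi$ is obtained from $V$ by a $\mu_{\xi+1}$-closed forcing followed by a $\mu_{\xi+1}$-c.c. forcing of size at most $\lambda$. ∎

### Transport of assignments

Work in $V^*$. Let $\xi<\eta$ be consecutive in $\pi_n$, and let $w:\mu_\xi\to H_n$. The *transport* of $w$ is the following map $w':\mu_\eta\to H_n$.

* If $\eta=\xi+1$, then $w'(\alpha)$ is the value of $e_\xi(\alpha)$ under $w$ in the frame at $\xi$.
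* If $\eta$ is a limit and $\xi=\eta[m]$, then $w'=w\circ h^\eta_m$.

Iterating, we can transport $w$ to any later member of $\pi_n$. Each value of the result is given by a finite expression, independent of $w$, in frame operations and values of $w$.

A *base sequence* of length $\gamma<\kappa^+$ is a sequence $v=\langle v_n:\ell\le n<\omega\rangle$ such that:

* $v_n:\gamma\to H_n$ and $|\operatorname{ran}v_n|\le\kappa_n$;
* for each $\alpha<\gamma$, for all but finitely many $n$, the map $v_n$ is correct at $\alpha$ in $\mathcal M_{n,0}$.

All base sequences lie in $V$. Each can be extended to any length $\gamma'<\kappa^+$. To do so, write $[\gamma,\gamma')$ as an increasing union of sets $E_n$ with $|E_n|\le\kappa_n$. For $\alpha\in E_n$, recursively let $v_n(\alpha)$ be the least cover containing all earlier values. For the other new $\alpha$, put $v_n(\alpha)=\emptyset$.

Extend $v_n$ to $\kappa^+=\mu_0$ by the value $\emptyset$. Let $w^v_{n,\xi}$ be its transport to $\xi\in\pi_n$, and put
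$$z^v_n=\iota_n\circ w^v_{n,\delta}:\lambda\to[\kappa_n,\kappa_n^{+N_n}).$$
"For all long $v$" means "for all base sequences $v$ of length at least some fixed $\gamma<\kappa^+$".

**Lemma 5.2.** Let $\xi\le\delta$ and $\alpha<\mu_\xi$. For all long $v$, for $\mathcal D$-almost all $n$, we have $\xi\in\pi_n$ and $w^v_{n,\xi}$ is correct at $\alpha$ in the frame at $\xi$.

*Proof.* Say that a path $\pi$ to $\xi$ *secures* $\alpha$ if there are a finite $F\subseteq\kappa^+$ and $d<\omega$ with the following property. Whenever $\pi$ is an initial segment of $\pi_n$, $d_n\ge d$, and $w:\kappa^+\to H_n$ is correct on $F$, the transport of $w$ to $\xi$ is correct at $\alpha$.

We show by induction on $\xi$ that $\mathcal E_\xi$-almost every path secures $\alpha$. For $\xi=0$, take $F=\{\alpha\}$.

For $\xi+1$, use Proposition 3.3(b) and §4.5. At sufficient depth, correctness at $\alpha$ follows from correctness at finitely many ordinals below $\mu_\xi$. Almost every path to $\xi$ secures all of these.

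Let $\xi$ be a limit. For all but finitely many $m$, we have $h^\xi_m(\beta)<h^\xi_m(\alpha)$ for all $\beta<\alpha$. For such $m$, correctness of $w$ at $h^\xi_m(\alpha)$ implies correctness of $w\circ h^\xi_m$ at $\alpha$. Almost every path to $\xi[m]$ secures $h^\xi_m(\alpha)$. This completes the induction.

There are only countably many paths. Choose $\gamma<\kappa^+$ bounding one witnessing set $F$ for each path that secures $\alpha$. Let $v$ have length at least $\gamma$, and let $\pi$ be a path to $\delta$ with an initial segment securing $\alpha$. Then the conclusion holds for all but finitely many $n$ with $\pi_n=\pi$. Apply $(\ddagger)$. ∎

The next lemma says that $V^\xi$ can compute the large sets modulo $\mathcal D$, without using $e_\xi$.

**Lemma 5.3.** Let $\xi<\delta$. There is a function in $V^\xi$ that assigns a map $\tilde z^v_n:r_n\to\kappa_n^{+N_n}$ to each sequence $\vec r$ with $r_n\in[\lambda]^{<\kappa_n}$, each base sequence $v$ and each $n$, with the following property. For every $\vec r$, for all long $v$, for $\mathcal D$-almost all $n$, the $(\tilde z^v_n,x)$-large sets are exactly the $(z^v_n{\restriction}r_n,x)$-large sets, for all $\rho'$ and $x$.

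*Proof.* We need only consider $n$ with $\xi+1\in\pi_n$. Then also $\xi\in\pi_n$. Transport from $0$ to $\xi$ and transport from $\xi+1$ to $\delta$ can both be computed in $V^\xi$.

Consider the expressions for transport from $\xi+1$ to $\delta$, for all such $n$ and all $\alpha\in r_n$. Let $E\subseteq\mu_{\xi+1}$ be the set of arguments occurring in them. Since $|E|\le\kappa$, we have $E\in V$, and some $a\in\bar\Gamma_\xi$ has $E\subseteq\operatorname{dom}a$. Take the first such $a$ in a fixed well-ordering from $V$.

Define $\tilde z^v_n$ in the same way as $z^v_n{\restriction}r_n$, but use $a$ instead of $e_\xi$ for the step from $\xi$ to $\xi+1$. This definition takes place in $V^\xi$.

By Proposition 3.3(c), $a\equiv e_\xi{\restriction}\operatorname{dom}a$. Apply Lemma 5.2 to the finite set in the corresponding a.e. statement for $k=0$. It follows that for all long $v$, for $\mathcal D$-almost all $n$, the frame at $\xi$ has a map $\psi\in\Psi_0$ that sends the value of $a(\beta)$ under $w^v_{n,\xi}$ to the value of $e_\xi(\beta)$, for every $\beta\in E$.

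Transport from $\xi+1$ onward uses only operations of later frames. So by Lemma 2.1(b), the two resulting maps $r_n\to H_n$ have the same $\chi_n$-value when $r_n$ is identified with its order type. By the definition of $\chi_n$, they have the same large sets. ∎

## 6. The Prikry forcing

Work in $V^*$. A *tuple* is an object
$$p=\big\langle \ell,\ v,\ (\rho_n,c_n)_{n<\ell},\ (f_n)_{n<\omega},\ (r_n,x_n,Y_n)_{n\ge\ell}\big\rangle$$
with the following properties.

1. $2\le\ell<\omega$, and $v$ is a base sequence indexed by $n\ge\ell$. We call $\ell$ the *length* of $p$.
2. $\rho_n\in I_n$ and $c_n\in R_n(\rho_{n-1},\rho_n)$.
3. $f_n$ is a partial function from $\lambda$ to $\kappa_n$ of size at most $\kappa$.
4. $r_n\in[\lambda]^{<\kappa_n}$ is disjoint from $\operatorname{dom}f_n$.
5. $x_n$ and $Y_n$ are functions. Their domain is $I_{n-1}$ if $n>\ell$, and $\{\rho_{\ell-1}\}$ if $n=\ell$. For $\rho'$ in the domain, $x_n(\rho')\in L_n(\rho',\kappa_n)$, the set $Y_n(\rho')\subseteq S_n(\rho',r_n)$ is open, and $Y_n(\rho'){\restriction}\emptyset$ is $(\emptyset,x_n(\rho'))$-large.

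The *support* of $p$ is the union of the sets $r_n$ and $\operatorname{dom}f_n$. The set of tuples lies in $V$ and has size $\lambda$ there.

Put $q\le p$ if $\ell^q\ge\ell^p$ and the following *$n$-th clause* holds for each $n$. We have $f^q_n\supseteq f^p_n$, and:

* if $n<\ell^p$, then $\rho^q_n=\rho^p_n$ and $c^q_n\le c^p_n$;
* if $\ell^p\le n<\ell^q$, then $(\rho^q_n,f^q_n{\restriction}r^p_n,c^q_n)\in Y^p_n(\rho^q_{n-1})$;
* if $n\ge\ell^q$, then $v^q_n\supseteq v^p_n$ and $r^q_n\supseteq r^p_n$, and for each $\rho'\in\operatorname{dom}x^q_n$,
$$x^q_n(\rho')\le x^p_n(\rho'),\qquad Y^q_n(\rho'){\restriction}r^p_n\subseteq Y^p_n(\rho').$$

This relation is transitive.

For a base sequence $v'$, say that level $n\ge\ell$ of $p$ is *$v'$-large* if each $Y_n(\rho')$ is $(z^{v'}_n{\restriction}r_n,x_n(\rho'))$-large. Say that $v$ *determines* $r_n$ if the expressions for $w^v_{n,\delta}(\alpha)$, $\alpha\in r_n$, use only arguments in $\operatorname{dom}v_n$. In that case, lengthening $v$ does not change $z^v_n{\restriction}r_n$.

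Let $\mathbb P$ consist of the tuples in which, for all $n\ge\ell$, the base sequence $v$ determines $r_n$ and level $n$ is $v$-large. It is nonempty, since we may take all $r_n=\emptyset$.

### Stems

For $m\ge\ell$, an *$m$-stem* $s$ of a tuple $p$ consists of $(\rho_n,c_n)_{n<m}$ and $(\nu_n)_{\ell\le n<m}$ such that:

* $\rho_n=\rho^p_n$ and $c_n\le c^p_n$ for $n<\ell$;
* $(\rho_n,\nu_n,c_n)\in Y_n(\rho_{n-1})$ for $\ell\le n<m$.

Its *last point* is $\rho_{m-1}$. Stems of every length $m\ge\ell$ exist, because the sets $Y_n(\rho')$ are nonempty. We order stems by strengthening the $c_n$.

Let $p^\frown s\le p$ be the tuple of length $m$ obtained by installing these $\rho_n,c_n$, adding $\nu_n$ to $f_n$, and dropping the data no longer needed. If $p\in\mathbb P$, then $p^\frown s\in\mathbb P$. Each $q\le p$ of length $m$ has a stem $s$ over $p$, given by $\rho^q_n$, $c^q_n$ and $f^q_n{\restriction}r^p_n$. It satisfies $q\le p^\frown s$.

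There are at most $\kappa_{m-1}$ many $m$-stems. Fix a last point $\rho$, and put $\rho^*=\rho^{+N_{m-1}+1}$. Apart from $c_{m-1}$, there are at most $\rho^{+N_{m-1}}$ choices for a stem with this last point. By the chain condition of $R_{m-1}$:

$(*)$ An antichain of $m$-stems has fewer than $\rho^*$ members with last point $\rho$.

Also, $L_m(\rho,\kappa_m)$ is $\rho^*$-closed, and $\rho^*>\kappa_{m-2}$.

For $p',p\in\mathbb P$ and $m\ge\ell^p$, write $p'\le_m p$ if all of the following hold:

* $p'\le p$, and they have the same length $\ell$ and the same $c_n$;
* for $\ell\le n<m$, they have the same $r_n,x_n,Y_n$;
* for $\ell\le n<m$, all new values of $v_n$ are $\emptyset$.

Then $p'$ and $p$ have the same $m$-stems, and $p'^\frown s\le p^\frown s$ for each of them. We use two constructions.

**Merging.** Let $q\le p$ in $\mathbb P$ have length $m$, stem $s$ and last point $\rho$. There is $p'\le_m p$ with $p'^\frown s=q$ such that $x_m$ changes only at $\rho$.

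To define $p'$, use the functions $f^q_n$, removing $\nu_n$ when $\ell^p\le n<m$. At levels $n\ge m$, use the data of $q$. At level $m$ and arguments $\rho'\ne\rho$, keep $x^p_m(\rho')$ and use the pullback of $Y^p_m(\rho')$. For $\ell^p\le n<m$, pad $v^p_n$ with $\emptyset$ to the length of $v^q$. Keep the remaining data of $p$.

**Limits.** A $\le_m$-decreasing sequence of length $<\kappa_{m-1}^+$ has a $\le_m$-lower bound, provided that for each $\rho$ the union of its values $x_m(\rho)$ is a condition.

To define the bound, take unions of the $f_n$, $v_n$, $r_n$ and $x_n(\rho')$, and intersect the pullbacks of the $Y_n(\rho')$. For $n>m$, the unions of the $x_n(\rho')$ are conditions because $\rho'>\kappa_{m-1}$. Largeness follows from Lemma 4.1.

The proviso holds automatically for sequences of length at most $\kappa_{m-2}$.

### Capturing open sets

Say that $p$ *captures* an open $D\subseteq\mathbb P$ *at $m$* if, for every $q\le p$ in $D$ of length $m$, the stem of $q$ has a strengthening $s$ with $p^\frown s\in D$. This property passes to $\le_m$-extensions.

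**Lemma 6.1.** Let $p\in\mathbb P$ have length $\ell$, and let $D_\zeta$, $\zeta<\kappa$, be open. Some $p^*\le_\ell p$ captures $D_\zeta$ at $m$ whenever $m\ge\ell$ and $\zeta<\kappa_{m-2}$.

*Proof.* First fix one $D$ and one $m$. We build a $\le_m$-decreasing sequence $p_i$ and an antichain of $m$-stems $s_i$.

Suppose that some $q\le p_i$ in $D$ of length $m$ has a stem incompatible with all earlier ones. Call that stem $s_i$, and merge $q$ into $p_i$ to obtain $p_{i+1}$. If there is no such $q$, stop.

At limit stages, use the limit construction. It applies because, by $(*)$, each $x_m(\rho)$ has changed at fewer than $\rho^*$ successor stages. Also by $(*)$, the process stops before $\kappa_{m-1}^+$, say with $p'$.

If $q\le p'$ is in $D$ and has length $m$, then its stem is compatible with some $s_i$. A common strengthening $s$ satisfies $p'^\frown s\le p_{i+1}{}^\frown s_i\in D$. So $p'$ captures $D$ at $m$.

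Repeating this $\kappa_{m-2}$ times handles all $\zeta<\kappa_{m-2}$ by one $\le_m$-extension. Do so successively for $m=\ell,\ell+1,\dots$. Each level eventually stabilizes, except for the growth of $f_n$ and the padding of $v_n$. Taking unions gives $p^*$. ∎

**Lemma 6.2.** For every $p\in\mathbb P$ and every statement of the forcing language, some extension of $p$ of the same length decides the statement.

*Proof.* Let $D^0$ and $D^1$ be the sets of conditions forcing the statement and its negation. We may assume that $p$ captures both at every $m\ge\ell=\ell^p$.

For an $m$-stem $s$ with last point $\rho$, and for $\epsilon<2$, consider the open set
$$Z^\epsilon_s=\{y\in Y_m(\rho):p^\frown(s^\frown y)\in D^\epsilon\}.$$
Call $(s,\epsilon)$ *good* if $Z^\epsilon_s$ is $(z^v_m{\restriction}r_m,x)$-large for some $x\le x_m(\rho)$.

Intersect each $Y_m(\rho)$ with $(Z^\epsilon_s)^\perp$ for all pairs $(s,\epsilon)$ that are not good, where $s$ is an $m$-stem with last point $\rho$. By Lemma 4.1(a) and (c), this gives a condition $p'\le p$.

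Take $q\le p'$ of least length that lies in some $D^\epsilon$. Suppose that its length is $m+1>\ell$. Its stem has a strengthening $s^\frown y$ with $y\in Z^\epsilon_s$. By openness, $s^\frown y$ is also a stem of $p'$. So $(s,\epsilon)$ is good, say with witness $x$.

Let $\rho$ be the last point of $s$. In $p'^\frown s$, replace $x_m(\rho)$ by $x$ and intersect $Y_m(\rho)$ with $Z^\epsilon_s$. This gives a condition of length $m$. Each of its longer extensions lies in $D^\epsilon$, so it lies in $D^\epsilon$ itself. This contradicts minimality. ∎

A generic $G\subseteq\mathbb P$ yields a sequence $\langle\rho_n\rangle$, filters $g_n\subseteq R_n(\rho_{n-1},\rho_n)$, and total functions
$$t_n=\bigcup_{p\in G}f^p_n:\lambda\to\kappa_n.$$
The $c_n$ of a condition can be strengthened freely, so each finite product of the $g_n$ is generic.

**Lemma 6.3.** $\mathbb P$ preserves $\kappa^+$. Every bounded subset of $\kappa$ in $V^*[G]$ lies in $V[g_0,\dots,g_n]$ for some $n$.

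*Proof.* Let $\dot h$ name a function from $\kappa$ to the ordinals. Let $D_\zeta$ be the set of conditions deciding $\dot h(\zeta)$, and take $p^*$ from Lemma 6.1.

Suppose that $q\le p^*$ decides $\dot h(\zeta)$. Extend $q$ to a length $m$ with $\zeta<\kappa_{m-2}$. Some strengthening $s$ of its stem has $p^*{}^\frown s\in D_\zeta$. This condition is compatible with $q$, so it decides the same value. There are only $\kappa$ stems. Hence $p^*$ forces $\operatorname{ran}\dot h$ into a set of size $\kappa$ from $V^*$, and $\kappa^+$ is preserved.

Now let $\dot X$ name a subset of $\beta<\kappa$. Start with a condition of length $\ell$ such that $\beta\le\kappa_{\ell-2}$. Apply Lemma 6.1 to the sets $D_\zeta$ of conditions deciding "$\zeta\in\dot X$".

By Lemma 6.2 and capturing at $\ell$, for each $\zeta<\beta$ the $\ell$-stems $s$ with $p^*{}^\frown s\in D_\zeta$ are dense among the $\ell$-stems. So below $p^*$, the set $\dot X$ is given by a name for $\prod_{n<\ell}R_n(\rho_{n-1},\rho_n)$. This name has size $<\kappa$, so it lies in $V$. ∎

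## 7. The projection

Let $\mathbb M$ be Mathias forcing for the filter $\mathcal D$. It is $\sigma$-centered and has size $\aleph_1$. It adds an infinite $A\subseteq\omega$ that is almost contained in each member of $\mathcal D$. Let $A$ and $G$ be mutually generic over $V^*$ for $\mathbb M$ and $\mathbb P$.

In $V^*$, let $\mathbb P'$ be the set of tuples $p$ with the following property:

> for all long $v'$ extending $v^p$, level $n$ of $p$ is $v'$-large for $\mathcal D$-almost all $n$.

Then $\mathbb P\subseteq\mathbb P'$. By Lemma 5.3, we may replace $z^{v'}_n{\restriction}r_n$ by $\tilde z^{v'}_n$ in this definition. Therefore
$$\mathbb P'\in V^\xi\quad\text{for every }\xi<\delta.$$

For a tuple $p$, define $p|A$ as follows. At each $n\notin A$, replace $f_n$ and $r_n$ by $\emptyset$, and replace each $Y_n(\rho')$ by $Y_n(\rho'){\restriction}\emptyset$. Put $q\le_A p$ if $q|A\le p|A$, using the same clauses for $\le$ as before. This is a preorder in $V[A]$, and $q\le p$ implies $q\le_A p$.

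**Lemma 7.1.** For each $\xi<\delta$, the forcing $(\mathbb P',\le_A)$ is $\mu_{\xi+1}$-c.c. in $V^\xi[A]$.

*Proof.* Since $\mathbb M$ is small, each subset of $\mathbb P'$ of size $\mu_{\xi+1}$ in $V^\xi[A]$ contains one of that size from $V^\xi$. So work in $V^\xi$.

This model has the same $\kappa$-sequences as $V$, and $\mu_{\xi+1}$ is regular in it. Thus the $\Delta$-system lemma applies to the supports. After collapsing the support to its order type, there are only $\kappa^+$ possibilities for a tuple together with the position of the root. So among any $\mu_{\xi+1}$ members of $\mathbb P'$ there are distinct $p,q$ such that the order isomorphism between their supports fixes the intersection and carries $p$ to $q$.

These tuples have the same $\ell$, $v$, $\rho_n$, $c_n$ and $x_n$. Form $f^p_n\cup f^q_n$ and $r^p_n\cup r^q_n$. The former is a function whose domain is disjoint from the latter. Let $Y_n(\rho')$ be the intersection of the pullbacks of $Y^p_n(\rho')$ and $Y^q_n(\rho')$.

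Each step in $Y^p_n(\rho')$ agrees on the root with its copy in $Y^q_n(\rho')$. Hence $Y_n(\rho'){\restriction}\emptyset=Y^p_n(\rho'){\restriction}\emptyset$, and we have defined a tuple extending $p$ and $q$. By Lemma 4.1, it is $v'$-large at every level where both $p$ and $q$ are. So it belongs to $\mathbb P'$. ∎

**Lemma 7.2.** In $V^*[A]$, inclusion is a projection from $(\mathbb P,\le)$ to $(\mathbb P',\le_A)$. That is, if $p\in\mathbb P$, $q\in\mathbb P'$ and $q\le_A p$, then some $p'\in\mathbb P$ satisfies $p'\le p$ and $p'\le_A q$.

*Proof.* By lengthening $v^q$, we may assume that it determines all the $r^q_n$ and that
$$B_1=\{n\ge\ell^q:\text{level }n\text{ of }q\text{ is }v^q\text{-large}\}\in\mathcal D.$$
Choose $m\ge\ell^q$ with $A\setminus m\subseteq B_1$. Let $B_0$ be the set of $n$ for which the $n$-th clause of "$q\le p$" holds. Then $B=B_0\cap(m\cup B_1)$ lies in $V^*$ and contains $A$.

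Working in $V^*$, modify $q$ at each $n\notin B$ as follows.

* If $n<\ell^p$, replace $f^q_n$ by $f^p_n$.
* If $\ell^p\le n<\ell^q$, then $q\le_A p$ gives some $\nu$ with $(\rho^q_n,\nu,c^q_n)\in Y^p_n(\rho^q_{n-1})$. Replace $f^q_n$ by $f^p_n\cup\nu$.
* If $n\ge\ell^q$, replace $f^q_n,r^q_n$ by $f^p_n,r^p_n$. Replace $Y^q_n(\rho')$ by the intersection of $Y^p_n(\rho')$ with the pullback of $Y^q_n(\rho'){\restriction}\emptyset$.

In the last case the new level is $v^q$-large, by Lemma 4.1. Indeed, $v^q_n$ extends $v^p_n$, which determines $r^p_n$, and $x^q_n(\rho')\le x^p_n(\rho')$.

The result is a tuple $q'$ with $q'\le p$ and $q'\le_A q$. All its levels $n\ge m$ are determined by $v^q$ and are $v^q$-large. So for any $m$-stem $s$ of $q'$, the tuple $p'=q'^\frown s$ lies in $\mathbb P$ and is as required. ∎

It follows that
$$G'=\{q\in\mathbb P':\exists p\in G\ \ p\le_A q\}$$
is $(\mathbb P',\le_A)$-generic over $V^*[A]$, and hence over each $V^\xi[A]$. From $G'$ one can read off all the $\rho_n$ and $g_n$, and the functions $t_n$ for $n\in A$.

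## 8. Proofs of the main results

### Proof of the Theorem

Let
$$W=V\big[A,\ \langle\rho_n,g_n:n<\omega\rangle,\ \langle t_n:n\in A\rangle\big].$$
The generators can be coded over $V$ by a set of ordinals. So $W$ is a model of ZFC lying between $\bar V$ and a set-generic extension of $\bar V$. Hence it is itself a set-generic extension of $\bar V$. By Section 7,
$$W\subseteq V^\xi[A][G']\subseteq V^*[A][G]\qquad(\xi<\delta).\tag{3}$$

**Cardinals and powers below $\kappa$.** Apply Lemma 6.3 to codes for $\mathbb M$-names. It shows that each bounded subset of $\kappa$ in $V^*[G][A]$ lies in some $V[A,g_0,\dots,g_n]$. All these models are contained in $W$. It therefore suffices to compute in the extensions of $V$ by long finite products $\mathbb M\times\prod_{k\le k^*}Q_k$.

In $V$ we have $\tau_k^{<\tau_k}=\tau_k$ for all $k$. Fix $i$. The poset $\mathbb M\times\prod_{k\le i}Q_k$ is a finite product of $\tau_{i+1}$-Knaster posets, and it has size $\tau_{\varphi(i)}$. The remaining factors are $\tau_{i+1}$-closed.

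By Easton's lemma, each $\tau_{i+1}$ is preserved. The collapses then give $\tau_i=\aleph_i$ for all $i$. In particular, $\omega_1$ is preserved and $\kappa=\aleph_\omega^W$.

All subsets of $\tau_i$ are added by $\mathbb M\times\prod_{k\le i}Q_k$. It has at most $\tau_{\varphi(i)}^{<\tau_{i+1}}=\tau_{\varphi(i)}$ nice names for them, and $Q_i$ adds that many. So $2^{\aleph_i}=\aleph_{\varphi(i)}$ in $W$.

**Cardinals above $\kappa$.** The cardinal $\mu_0=\kappa^+$ is preserved by Lemma 6.3 and the smallness of $\mathbb M$.

Fix $\xi<\delta$. By Lemmas 5.1 and 7.1, the model $V^\xi[A][G']$ is obtained from $V$ by a $\mu_{\xi+1}$-closed forcing followed by a $\mu_{\xi+1}$-c.c. forcing. By (3), every $V$-regular cardinal $\ge\mu_{\xi+1}$ therefore has cofinality at least $\mu_{\xi+1}$ in $W$. In particular, $\mu_{\xi+1}$ is regular in $W$.

For limit $\eta\le\delta$, the $W$-cofinality of $\mu_\eta$ is a $V$-regular cardinal that is at least $\mu_{\xi+1}$ for all $\xi<\eta$. So it equals $\mu_\eta$.

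The whole forcing from $V$ to $V^*[A][G]$ has a dense subset of size $\lambda$, so it preserves cardinals above $\lambda$. Thus all cardinals $\ge\kappa$ are preserved in $W$, and $\lambda=\aleph^W_{\omega+\delta+1}$.

**The bound $2^\kappa\le\lambda$.** Take $\xi=0$ in (3). That model is obtained from a $\kappa^{++}$-closed extension of $V$ by a $\kappa^{++}$-c.c. forcing with a dense subset indexed by $\lambda$. Nice names for subsets of $\kappa$ are coded by functions from $\kappa^+$ to $\lambda$. All these functions lie in $V$, where there are $\lambda$ of them. Since $(\lambda^+)^V$ remains a cardinal, $2^\kappa\le\lambda$ in $W$.

**The bound $2^\kappa\ge\lambda$.** For $\alpha<\lambda$, put $t^\alpha=\langle t_n(\alpha):n\in A\rangle$. We show that unboundedly many $\alpha$ satisfy $t^\alpha\ne t^\beta$ for all $\beta<\alpha$. We argue by density in $\mathbb P$ over $V^*[A]$.

Given $p$, choose $\alpha<\lambda$ as large as desired and outside the support of $p$. Add $\alpha$ to every $r_n$, lengthen $v$ so that it determines the new sets, and pull back the $Y_n(\rho')$. Call the resulting condition $p'$.

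Let $q\le p'$ and $\beta<\alpha$. After lengthening $v^q$, Lemma 5.2 gives $n\in A\setminus\ell^q$ such that $w^{v^q}_{n,\delta}$ is correct at $\alpha$. Its value at $\beta$ is then an element of its value at $\alpha$. So $z^{v^q}_n(\beta)\ne z^{v^q}_n(\alpha)$.

If $\beta\in r^q_n$, use Lemma 4.1(d) to shrink level $n$ so that $\nu(\alpha)\ne\nu(\beta)$ for all its steps. Otherwise, extend $f^q_n$ so that it is defined at $\beta$, and shrink level $n$ so that $\nu(\alpha)\ne f^q_n(\beta)$. In both cases we force $t_n(\alpha)\ne t_n(\beta)$. Hence $p'$ forces $t^\alpha\ne t^\beta$ for all $\beta<\alpha$.

The sequence $\langle t^\alpha:\alpha<\lambda\rangle$ lies in $W$, and $\lambda$ is regular there. So $\kappa^\omega\ge\lambda$ in $W$. This proves (1). ∎

### Proof of the Corollary

The Theorem shows that statement 1 implies statement 3. Taking $\delta=\omega$, statement 3 implies that statement 2 can be forced.

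For the remaining direction we use the following theorem of Gitik and Mitchell [GMi96].

> Assume that there is no inner model with a strong cardinal, and let $K$ be the core model. Let $\nu$ be a strong limit cardinal of cofinality $\omega$ with $2^\nu\ge\lambda'>\nu^+$, where $\lambda'$ is not the successor of a cardinal of cofinality at most $\nu$. Then in $K$, either $o(\nu)\ge\lambda'$, or $\{\tau<\nu:o(\tau)\ge\tau^{+m}\}$ is cofinal in $\nu$ for every $m<\omega$.

Assume statement 2. If there is no inner model with a strong cardinal, apply this theorem with $\nu=\aleph_\omega$ and $\lambda'=\aleph_{\omega+m+2}$, for each $m$. In either alternative, $K$ has a cardinal $\tau$ with $o(\tau)>\tau^{+m}$. Such a $\tau$ is $(\tau+m)$-strong in $K$, and $K$ satisfies GCH. If there is an inner model with a strong cardinal, then there is one satisfying GCH.

In both cases we have an inner model of GCH in which, for each $m\ge1$, there is a least cardinal $\tau_{(m)}$ that is $(\tau_{(m)}+m)$-strong. By reflection, a $(\tau+m+2)$-strong cardinal $\tau$ is a limit of cardinals $\tau'$ that are $(\tau'+m)$-strong. So the nondecreasing sequence $\langle\tau_{(m)}\rangle$ is not eventually constant, and its supremum satisfies (H) in that model. ∎
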